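\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\mend}{\mu_{\mathrm{end}}}
\newcommand{\mono}{\mu_{\mathrm{mono}}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Nodal configurations of monochromatic random waves]{On the frequencies of nodal configurations of monochromatic random waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a component of the zero set of a monochromatic random wave, together with all the components it encloses, up to ambient isotopy. We show that every such configuration occurs with positive frequency. If it can be drawn with reach $1$ in a ball of radius $R$, the frequency is at least $\exp(-R^A)$, where $A$ depends only on the dimension. This bounds from below every atom of the Sarnak--Wigman measures, and it is optimal apart from the value of $A$.
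\end{abstract}

\maketitle

\section{Introduction}

For $n\ge 2$ write $E_1$ for the space of real solutions of $\Delta f+f=0$ on $\R^n$, and $d\xi$ for the invariant probability measure on $S^{n-1}$. The monochromatic random wave is the centred Gaussian element $f$ of $E_1$ with covariance
\[
\mathbb E\big(f(x)f(y)\big)=\int_{S^{n-1}}e^{i\langle x-y,\xi\rangle}\,d\xi .
\]
It is the scaling limit of random spherical harmonics and, more generally, of Gaussian combinations of eigenfunctions from a narrow spectral window on a compact Riemannian manifold. Almost surely $0$ is a regular value of $f$, so that $V(f)=f^{-1}(0)$ is smooth.

By a \emph{hypersurface} we mean a nonempty compact smooth submanifold of $\R^n$ of codimension one, without boundary and not necessarily connected. We call it an \emph{end} if one of its components, the outer one, encloses all the others. Let $\mathcal I$ be the countable set of ambient isotopy classes of ends. Each compact component of $V(f)$ is the outer component of an end, consisting of itself and everything in $V(f)$ that it encloses. The class of this end records the diffeomorphism types of its components, the way they are nested, and the way they are knotted and linked.

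For $S\subset\mathcal I$, let $\beta(S)$ be the expected number of compact components of $V(f)$ whose end has class in $S$ and whose lexicographically smallest point lies in $[0,1)^n$. Let $\mathcal N(S,r)$ count the components with end in $S$ that lie in the ball $B_r=B(0,r)$. Stationarity and monotone convergence give
\begin{equation}\label{E:beta}
\frac{\mathbb E\,\mathcal N(S,r)}{\vol B_r}\le\beta(S),\qquad
\lim_{r\to\infty}\frac{\mathbb E\,\mathcal N(S,r)}{\vol B_r}=\beta(S).
\end{equation}
Thus $\beta(\mathcal I)$ is the Nazarov--Sodin constant, which is finite and positive \cite{NS1,NS2}, and
\[
\mend:=\beta(\,\cdot\,)/\beta(\mathcal I)
\]
is a probability measure on $\mathcal I$. Two of its images were introduced by Sarnak and Wigman \cite{SW}, who proved that they are the limiting laws for monochromatic waves on every compact manifold. The first, $\mono$, is the law of the diffeomorphism type of the outer component. It lives on the set $H(n-1)$ of types of connected hypersurfaces. The second, $\mu_X$, is the law of the rooted tree whose vertices are the enclosed nodal domains and whose edges join adjacent domains.

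Canzani and Sarnak proved that $\mono$ has full support \cite{CS1}, and later that $\mu_X$ does too \cite{CS2}; the low-dimensional cases are in \cite{SW}. Their two constructions are unrelated. One prescribes a single component, the other prescribes the tree, and neither prescribes both. Enciso and Peralta-Salas \cite[Theorem 2.2]{EP2} realize any finite \emph{unlinked} family of connected hypersurfaces, up to isotopy, among the components of an element of $E_1$ when $n\ge3$. None of these results gives a lower bound for a frequency, and finding such bounds is posed as a problem in \cite[Remark 1]{CS2}. The bounds for individual atoms that we know of are those of de Courcy-Ireland and Eswarathasan \cite{dCE}, for planar domains with no hole or one hole. For other Gaussian ensembles see Gayet and Welschinger \cite{GW}.

Our aim is to determine the support of $\mend$ and to bound all of its atoms from below. A hypersurface has \emph{reach at least $\rho$} if its normal vectors of length less than $\rho$ are embedded by the exponential map. Let $\mathcal I_R$ be the set of classes having a representative of reach at least $1$ inside a ball of radius $R$. By dilation, every class belongs to some $\mathcal I_R$.

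\begin{theorem}\label{T:main}
The support of $\mend$ is all of $\mathcal I$. Moreover, there is $A=A(n)$ such that for every $R\ge2$ and every $\Theta\in\mathcal I_R$,
\[
\mend(\Theta)\ge \exp(-R^{A}).
\]
\end{theorem}

\begin{corollary}\label{C:main}
With $A$ as above, the following hold.
\begin{enumerate}
\item[(i)] If $t\in H(n-1)$ has an embedding of reach at least $1$ in a ball of radius $R\ge2$, then $\mono(t)\ge\exp(-R^A)$. In particular, for $n=3$ the surface of genus $k$ has mass at least $\exp(-(k+2)^{A'})$, with $A'$ an absolute constant.
\item[(ii)] Every rooted tree with $k$ vertices has $\mu_X$-mass at least $\exp(-(2k)^A)$.
\item[(iii)] Every hypersurface, however nested or linked, is ambient isotopic to the entire part of the zero set of some $w\in E_1$ that lies inside a spherical component of that zero set. The gradient of $w$ does not vanish on this part.
\end{enumerate}
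\end{corollary}

A power of $R$ in the exponent cannot be avoided.

\begin{theorem}\label{T:upper}
There is $c=c(n)>0$ such that for all large $R$ some $\Theta\in\mathcal I_R$ has $\mend(\Theta)\le\exp(-cR^n)$. If $n\ge4$, then also some $t\in H(n-1)$ with an embedding of reach at least $1$ in $B_R$ has $\mono(t)\le\exp(-c\sqrt R)$.
\end{theorem}

Together the two theorems show that
\[
\log\log\frac1{\inf_{\Theta\in\mathcal I_R}\mend(\Theta)}\asymp\log R\qquad(R\to\infty).
\]
The exponent $A$ can be computed from the proof. It is much larger than $n$, and we have not determined its best value.

For $n=2$ an end is determined by its tree, so only the lower bound in Theorem \ref{T:main} is new. For $n\ge3$ the statement about the support is new as well. It covers, for instance, a sphere in $\R^3$ that encloses two linked tori and nothing else.

As in the barrier method of \cite{NS1}, we construct one $w\in E_1$ with the required end and estimate the probability that a multiple of $f$ is close to it. Following \cite{SW,CS2}, we obtain $w$ by perturbing a product of sines, whose nodal domains form a chess board, by a solution prescribed along the faces of codimension two. We add two ideas. First, the cubes of the wrong sign are joined into diagonal chains that can be retracted, and this produces an arbitrary isotopy class. Second, the cubes are stretched into thin plates, so that the prescribed set can be reached from infinity through logarithmically many balls. This keeps the size of the perturbing solution exponential in a power of $R$.

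\section{Proof of Theorem \ref{T:main}}

The letters $c,C$ denote positive constants that depend only on $n$ and may change from line to line; numbered constants are fixed. The norm $\|\cdot\|_{C^k}$ is the largest supremum of a partial derivative of order at most $k$.

\subsection{The monochromatic Gaussian field}

Set $\nu=(n-2)/2$, and let $\{Y^\ell_m\}_{m=1}^{d_\ell}$ be a real basis of the spherical harmonics of degree $\ell$, orthonormal for $d\xi$. Put
\[
\phi_{\ell,m}(x)=i^{-\ell}\int_{S^{n-1}}e^{i\langle x,\xi\rangle}Y^\ell_m(\xi)\,d\xi
=j_\ell(|x|)\,Y^\ell_m\Big(\frac{x}{|x|}\Big),
\]
where $j_\ell(r)=\Gamma(\nu+1)(2/r)^\nu J_{\ell+\nu}(r)$. We recall two facts from \cite[\S2]{CS1}. The random wave is $f=\sum b_{\ell,m}\phi_{\ell,m}$ with independent standard Gaussians $b_{\ell,m}$. Every solution of $\Delta v+v=0$ on a ball about the origin has an expansion $\sum a_{\ell,m}\phi_{\ell,m}$.

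Let $P_N$ be the span of the $\phi_{\ell,m}$ with $\ell\le N$, and let $\|\cdot\|$ be the Euclidean norm of the coefficients. By Cauchy--Schwarz, every partial derivative of $p\in P_N$ is bounded on $\R^n$ by $\|p\|$. When $r^2\le2(\ell+1)$, the power series of $J_{\ell+\nu}(r)$ is alternating and the ratio of consecutive terms is at most $\frac12$ in modulus. Hence
\begin{equation}\label{E:bessel}
j_\ell(r)=\vartheta\,\frac{\Gamma(\nu+1)}{\Gamma(\ell+\nu+1)}\Big(\frac r2\Big)^{\ell}
\quad\text{with}\quad\tfrac12\le\vartheta\le1,\qquad\text{if } r^2\le2(\ell+1).
\end{equation}
We also use the interior estimate $\|v\|_{C^2(B_L)}\le C\|v\|_{L^2(B_{2L})}$, valid for solutions $v$ uniformly in $L\ge1$.

\begin{lemma}\label{L:trunc}
Let $L\ge2$ and let $N\ge8L^2$ be an integer. Suppose that $\Delta v+v=0$ near $\overline{B_{4L}}$ and that $|v|\le1$ on $B_{4L}$. Then there is $p\in P_N$ with
\[
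\|p\|\le e^{CN\log N}\qquad\text{and}\qquad\|v-p\|_{C^2(B_L)}\le CL^{n/2}2^{-N}.
\]
\end{lemma}

\begin{proof}
Let $p$ be the part of the expansion of $v$ with $\ell\le N$. Parseval's identity gives $\sum a_{\ell,m}^2j_\ell(r)^2\le1$ for $r\le4L$. Taking $r=1$ and using \eqref{E:bessel} gives the bound on $\|p\|$. For $\ell>N$ and $r\le2L$, \eqref{E:bessel} gives $|j_\ell(r)|\le2^{1-\ell}j_\ell(4L)$. So the mean square of $v-p$ on each sphere of radius $r\le 2L$ is at most $4^{-N}$, and the interior estimate finishes the proof.
\end{proof}

\begin{proposition}\label{P:prob}
Let $L\ge2$, $0<\eta<1$, and let $w\in E_1$ satisfy $|w|\le1$. There is $\lambda>0$ such that
\[
\mathbb P\big\{\|\lambda f-w\|_{C^2(B_L)}\le\eta\big\}\ge\exp\Big(-C\big(L^2+\log\tfrac1\eta\big)^{2n}\Big).
\]
\end{proposition}

\begin{proof}
Take $N=\lceil C_0(L^2+\log\frac1\eta)\rceil$ with $C_0$ large, and set $\lambda=e^{N^2}$. Lemma \ref{L:trunc} provides $p\in P_N$ with $\|p\|\le\lambda$ and $\|w-p\|_{C^2(B_L)}\le\eta/3$. Split $f=f'+f''$ into the independent sums over $\ell\le4N^2$ and $\ell>4N^2$.

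For $\ell>4N^2$ and $r\le2L$, \eqref{E:bessel} gives $|j_\ell(r)|\le L^\ell/\ell!\le4^{-\ell}$. Since $d_\ell\le C\ell^{n-2}$,
\[
\mathbb E\|f''\|^2_{L^2(B_{2L})}\le CL^n4^{-4N^2}.
\]
By Markov's inequality, with probability at least $\frac12$ we have $\|f''\|_{C^2(B_L)}\le CL^{n/2}2^{-4N^2}\le\eta/(3\lambda)$.

The sum $f'$ has $D\le CN^{2n-2}$ coefficients, and those of $p/\lambda$ have modulus at most $1$. With probability at least $(c\eta/(\lambda D))^D\ge e^{-CN^{2n}}$, each coefficient of $f'$ is within $\eta/(3\lambda D)$ of the corresponding one of $p/\lambda$. In that case $\|\lambda f'-p\|_{C^2(\R^n)}\le\eta/3$. The two events are independent, and together they give the required inequality.
\end{proof}

\subsection{Approximation on a grid of walls}

For $T$ large set $L=nT^2$ and
\[
W=\big\{x\in[0,T]\times[0,T^2]^{n-1}:\ x_j\in T\Z\ \text{ for some } j\ge2\big\}\subset B_L .
\]
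The walls making up $W$ are no higher than the distance between them. The next result is a quantitative version, for this set, of the Mergelyan-type theorem in \cite[\S4]{CS2}.

\begin{proposition}\label{P:approx}
Let $T$ be larger than a constant depending on $n$, and let $\gamma\in C_c^\infty(B_L)$ satisfy $\|\gamma\|_{C^2}\le1$. There is $h\in E_1$ with $\|h\|_{C^2(\R^n)}\le\exp(T^C)$ such that $h-\gamma$ and its first partial derivatives are at most $T^{-2}$ in modulus on $W$.
\end{proposition}

\begin{proof}
We argue by duality. Let $\omega=(\omega_0,\dots,\omega_n)$ be real measures on $W$ whose total variations have sum at most $1$, and write
\[
\langle\omega,\varphi\rangle=\int\varphi\,d\omega_0+\sum_{j=1}^n\int\partial_j\varphi\,d\omega_j .
\]
Let $G$ be the real radial fundamental solution of $\Delta+1$ given by the Bessel function of the second kind. It satisfies $|G(x)|+|\nabla G(x)|\le C(1+|x|^{1-n})$. The function $U(z)=\langle\omega,G(\cdot-z)\rangle$ solves $\Delta U+U=0$ off $W$, and $|U(z)|\le C(1+\dist(z,W)^{1-n})$. Since $\gamma=G*(\Delta+1)\gamma$, Fubini's theorem gives
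\begin{equation}\label{E:dual}
|\langle\omega,\gamma\rangle|=\Big|\int U\,(\Delta+1)\gamma\Big|\le C\int_{B_L}|U| .
\end{equation}

\smallskip\noindent\emph{Points near the walls.}
Let $\delta=T^{-6n}$, and let $Z$ be the set of $z\in B_L$ with $\dist(z_j,T\Z)<\delta$ for some $j\ge2$. Then $\vol Z\le CL^n\delta\le CT^{-4n}$. The integral of $|x-z|^{1-n}$ over $z\in Z$ is at most its integral over the ball about $x$ of the same volume. Hence
\begin{equation}\label{E:thin}
\int_Z|U|\le C\big(\vol Z+(\vol Z)^{1/n}\big)\le CT^{-4}.
\end{equation}

\smallskip\noindent\emph{Points away from the walls.}
Put $U_\infty=\sup_{|x|\ge5L}|U(x)|$. We claim that there is $\theta=T^{-C}$ such that
\begin{equation}\label{E:prop}
|U(z)|\le e^{CL}\,U_\infty^{\theta}\qquad\text{for } z\in B_L\setminus Z,\ \text{ provided } U_\infty\le1 .
\end{equation}
The tool is the three-ball inequality: if $U$ is a solution on $B(x,8r)$, then
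\begin{equation}\label{E:three}
\sup_{B(x,2r)}|U|\le Ce^{8r}\Big(\sup_{B(x,r)}|U|\Big)^{1/3}\Big(\sup_{B(x,8r)}|U|\Big)^{2/3}.
\end{equation}
To see this, note that $e^tU$ is harmonic in $n+1$ variables. The mean square of a harmonic function over a ball is a log-convex function of the logarithm of the radius. Use this with the radii $r,4r,8r$, and then apply the mean value property.

Starting from $z$, move along a segment to the point with the same first coordinate whose $j$-th coordinate, for each $j\ge2$, is the midpoint of the interval of $\R\setminus T\Z$ containing $z_j$. Then continue along the ray in direction $e_1$ if $z_1\ge0$, and $-e_1$ otherwise. Let $z(s)$ be this path, parametrized by arc length. The segment has length at most $\sqrt n\,T/2$, and on it $\dist(z(s),W)\ge\delta+s/(2\sqrt n)$. After a distance $t$ along the ray, the distance to $W$ is at least $\max(T/2,\,t-T)\ge(T+t)/8$. Therefore
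\[
\dist(z(s),W)\ge16\kappa(\delta+s)\quad\text{for all } s\ge0,\qquad\kappa:=\frac1{128\sqrt n}.
\]
Define $s_k$ by $\delta+s_k=\delta(1+\kappa)^k$, and set $x_k=z(s_k)$ and $r_k=\kappa(\delta+s_k)$. Then $\dist(x_k,W)\ge16r_k$ and $|x_{k+1}-x_k|\le r_k$. It follows that $B(x_k,r_k)\subset B(x_{k+1},2r_{k+1})$, and that $|U|\le P:=C\delta^{1-n}$ on every $B(x_k,8r_k)$.

Let $k_*$ be the first index with $r_{k_*}\ge L$. Then $k_*\le C\log T$, $r_{k_*}\le2L$, and $B(x_{k_*},r_{k_*})$ is disjoint from $B_{5L}$. By \eqref{E:three}, the numbers $m_k=P^{-1}\sup_{B(x_k,r_k)}|U|$ satisfy $m_k\le e^{CL}m_{k+1}^{1/3}$ for $k<k_*$. Iterating gives $m_0\le e^{2CL}m_{k_*}^{3^{-k_*}}$. Since $1\le P\le e^{CL}$ and $3^{-k_*}\ge T^{-C}$, this proves \eqref{E:prop}.

\smallskip\noindent\emph{Conclusion.}
Let $N=\lceil8L^2/\theta\rceil\le T^C$ and
\[
\|\omega\|_N=\sup\{\langle\omega,p\rangle:\ p\in P_N,\ \|p\|\le1\}.
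\]
Suppose first that $\|\omega\|_N\le e^{-N^2}$. For $|x|\ge5L$, the function $G(\cdot-x)$ is a solution near $\overline{B_{4L}}$ and is bounded there by $C$. So Lemma \ref{L:trunc} gives
\[
U_\infty\le Ce^{CN\log N-N^2}+CL^{n/2}2^{-N}\le e^{-N/2}.
\]
By \eqref{E:prop}, $|U|\le e^{CL-4L^2}\le e^{-L}$ on $B_L\setminus Z$. With \eqref{E:dual} and \eqref{E:thin} this yields $|\langle\omega,\gamma\rangle|\le T^{-2}$. If instead $\|\omega\|_N>e^{-N^2}$, then $|\langle\omega,\gamma\rangle|\le1\le e^{N^2}\|\omega\|_N$. In both cases
\begin{equation}\label{E:HB}
\langle\omega,\gamma\rangle\le T^{-2}+e^{N^2}\|\omega\|_N .
\end{equation}
The pairs $(p,\nabla p)|_W$ with $p\in P_N$ and $\|p\|\le e^{N^2}$ form a compact convex subset of $C(W;\R^{n+1})$. By the Hahn--Banach theorem, the distance from $(\gamma,\nabla\gamma)|_W$ to this set is the larger of $0$ and $\sup_\omega\big(\langle\omega,\gamma\rangle-e^{N^2}\|\omega\|_N\big)$. By \eqref{E:HB} it is at most $T^{-2}$, and a nearest point provides $h$.
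\end{proof}

\subsection{Deforming the chess board}

In this subsection no differential equation is imposed. Let
\[
u(y)=\prod_{i=1}^n\sin(\pi y_i),\qquad K=\{y\in\R^n:\ \text{at least two coordinates of $y$ are integers}\}.
\]
A \emph{cube} is a set $Q=v+[0,1]^n$ with $v\in\Z^n$, and $\sigma_Q=\pm1$ is the sign of $u$ in its interior. A \emph{critical zero} of a function is a point where both the function and its gradient vanish.

We use Thom's isotopy theorem in the following form. Let $F_t$ be a smooth family of functions without critical zeros on an open set $\mathcal U$, with $t$ in a compact interval. Suppose that outside some compact subset of $\mathcal U$ the functions either have no zeros or do not depend on $t$. Then their zero sets are related by an ambient isotopy compactly supported in $\mathcal U$. The isotopy is the flow of a cut-off of $-\partial_tF_t\,\nabla F_t/|\nabla F_t|^2$.

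Fix $\rho=16n$, an integer $M$, and an end $\Sigma\subset[\rho,M-\rho]^n$ of reach at least $\rho$. No constant below depends on $\Sigma$ or $M$.

\begin{proposition}\label{P:model}
There are $c_1>0$ and $g^*\in C^\infty(\R^n)$ with the following properties.
\begin{enumerate}
\item[(a)] $\|g^*\|_{C^2}\le C$, and $g^*=1$ outside $(2,M-2)^n$.
\item[(b)] At every $y\in K$, either $|g^*(y)|\ge c_1$, or there is an index $i$ with $\dist(y_i,\Z)\ge\frac14$ and $|\partial_ig^*(y)|\ge c_1$.
\item[(c)] For $0<\ep\le c_1$ the function $u+\ep g^*$ has no critical zeros, and its zero set has a component in $(2,M-2)^n$ whose end is ambient isotopic to $\Sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: adapting $\Sigma$ to the lattice.}
Let $d$ be the signed distance to $\Sigma$, positive near infinity and changing sign across each component. On $\{|d|\le\rho/2\}$ it is smooth, $|\nabla d|=1$, and its Hessian has norm at most $2/\rho$. For $v\in\Z^n$ let
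\[
\mathcal V(v)=\{v'\in(2\Z)^n:\ |v'-v|_\infty\le1\}.
\]
Set $s(v)=1$ if $d>0$ on $\mathcal V(v)$, and $s(v)=-1$ otherwise. If $v_i$ is even, then $\mathcal V(v)\subset\mathcal V(v\pm e_i)$, and so
\begin{equation}\label{E:mono}
s(v\pm e_i)\le s(v)\qquad\text{whenever $v_i$ is even}.
\end{equation}
Fix a smooth even function $\psi$ that equals $1$ on $[0,\frac14]$, vanishes on $[\frac34,\infty)$, has $\psi'<0$ on $(\frac14,\frac34)$, and satisfies $\psi(t)+\psi(t-1)=1$ on $[0,1]$. Define
\[
g(y)=\sum_{v\in\Z^n}s(v)\prod_{i=1}^n\psi(y_i-v_i).
\]
On a cube, and within $\ell^\infty$-distance $\frac14$ of it, $g$ is a weighted average of the values of $s$ at the vertices of that cube. Also $\partial_ig(y)=0$ if $\dist(y_i,\Z)\le\frac14$. By \eqref{E:mono}, on each cube $g$ is nonincreasing as $y_i$ moves from its even endpoint to its odd one. Finally, $g=\operatorname{sign}d$ wherever $|d|\ge2\sqrt n$.

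We claim that
\begin{equation}\label{E:trans}
g(y)=0\quad\Longrightarrow\quad\partial_ig(y)\ne0\ \text{ for some $i$ with }\dist(y_i,\Z)>\tfrac14 .
\end{equation}
Indeed, the vertices with positive weight at $y$ form a face spanned by the directions $i$ with $\dist(y_i,\Z)>\frac14$. If $g(y)=0$, then $s$ is not constant on these vertices, so it changes along an edge in one such direction $i$. By \eqref{E:mono}, the contributions to $\partial_ig(y)$ of the edges in direction $i$ cannot cancel. This proves \eqref{E:trans}. Up to translation only finitely many functions occur as restrictions of $g$ to cubes, so by compactness $g$ satisfies the alternative in (b) at every point of $\R^n$.

Next we show that $\Sigma_1=g^{-1}(0)$ is isotopic to $\Sigma$. Let $\tilde d$ be a smooth function with the same sign as $d$ everywhere and equal to $d$ where $|d|\le\rho/4$. Consider $F_t=(1-t)g+t\tilde d$ for $0\le t\le1$. A zero $y$ of $F_t$ has $|d(y)|<2\sqrt n$. Choose $i$ with $|\partial_id(y)|\ge n^{-1/2}$; by symmetry we may assume this derivative is positive. On the closed ball of radius $2\sqrt n$ about $y$ we have $|d|\le\rho/4$, and $\partial_id$ differs from $\partial_id(y)$ by at most $4\sqrt n/\rho<n^{-1/2}$. So $\partial_id>0$ on that ball.

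The ball contains $\mathcal V(v)$ for all vertices $v$ of a cube containing $y$. Every point of $\mathcal V(v+e_i)$ lies in $\mathcal V(v)$ or in $\mathcal V(v)+2e_i$. Hence $s(v+e_i)\ge s(v)$ along the edges of that cube in direction $i$, and $\partial_ig(y)\ge0$. Thus $\partial_iF_t(y)>0$ if $t>0$, while for $t=0$ we have \eqref{E:trans}. The isotopy theorem applies.

\smallskip\noindent\emph{Step 2: the zero set of $u+\ep g$.}
Call a cube $Q$ \emph{opposed} if $g\equiv-\sigma_Q$ on $Q$. In such a cube the zero set of $u+\ep g$ is
\[
S_Q=\{y\in Q:\ |u(y)|=\ep\}.
\]
This is a sphere bounding a smooth convex body, because $\log|u|$ is strictly concave inside $Q$. We show that for small $\ep$ the rest of the zero set is a regular level set $\Sigma_2$, obtained from $\Sigma_1$ by an isotopy that fixes all opposed cubes.

Let $Q$ be a cube that is not opposed. Let $q$ be its vertex with all coordinates even if $\sigma_Q=1$, and all coordinates odd if $\sigma_Q=-1$. Use the coordinates $t_i=|y_i-q_i|\in[0,1]$ on $Q$. The function $\sigma_Qg$ is nonincreasing in each $t_i$ and is not identically $-1$. So it equals $1$ at $q$, and hence on $\{\max t_i\le\frac14\}$. Let $y_Q$ be the point with all $t_i=\frac18$, and let $\mathcal D=\sum(t_i-\frac18)\partial/\partial t_i$ be the radial vector field centred there. As $\partial g/\partial t_i=0$ for $t_i\le\frac14$,
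\begin{equation}\label{E:rad1}
\mathcal D(\sigma_Qg)\le0\quad\text{on } Q .
\end{equation}
The set $Q'=\{y\in Q:|u(y)|\ge|u(y_Q)|\}$ is a compact subset of the interior of $Q$. By concavity of $\log|u|$, we have $\mathcal D|u|<0$ at interior points outside $Q'$.

Let $b_Q=\prod b(t_i)$, where $b$ is smooth, vanishes outside $(a_0,1-a_0)$, and has $b'>0$ on $(a_0,\frac18)$ and $b'<0$ on $(\frac18,1-a_0)$. We take $a_0$ so small that $b_Q>0$ on $Q'$. Then $\mathcal Db_Q\le0$ on $Q$, with strict inequality on $Q'\setminus\{y_Q\}$. For a large constant $C_1$ it follows that
\begin{equation}\label{E:rad2}
\mathcal D\big(|u|+C_1b_Q\big)<0\quad\text{at interior points of $Q$ with }\max t_i\ge\tfrac14 .
\end{equation}

Extend each $b_Q$ by zero, and put $\tilde u=u+C_1\sum\sigma_Qb_Q$, the sum being over the cubes that are not opposed. Consider
\[
F_t=g+t\tilde u,\qquad0\le t\le1/\ep,
\]
on the complement $\mathcal U$ of the union of the opposed cubes. On $\partial\mathcal U$ we have $F_t=\pm1$. The zeros of $F_t$ in $\mathcal U$ lie in the finitely many cubes on which $g$ is not constant, so they stay in a compact subset of $\mathcal U$.

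None of these zeros is critical. For $t=0$ this is \eqref{E:trans}. If a zero $y$ lies on the boundary of a cube, then $\tilde u(y)=0$, so $g(y)=0$. The direction $i$ given by \eqref{E:trans} is tangent to a facet through $y$, and $\tilde u$ vanishes on that facet, so $\partial_iF_t(y)=\partial_ig(y)\ne0$. If $y$ is interior to $Q$ and $t>0$, then $\sigma_Qg(y)<0$, which forces $\max t_i>\frac14$. Then \eqref{E:rad1} and \eqref{E:rad2} give $\mathcal D(\sigma_QF_t)(y)<0$.

Take $\ep$ smaller than the minimum of $|u|$ on the support of $b_Q$. Then $\ep F_{1/\ep}$ and $u+\ep g$ both have sign $\sigma_Q$ on that support, and they agree off these supports. The isotopy theorem now gives the assertion about $\Sigma_2$. Note that $\Sigma_2$ lies within distance $3\sqrt n$ of $\Sigma$.

\smallskip\noindent\emph{Step 3: absorbing the spheres.}
Let $\mathcal Q$ be the finite set of opposed cubes enclosed by the outer component of $\Sigma_1$, or equivalently by that of $\Sigma_2$. It remains to remove the spheres $S_Q$ with $Q\in\mathcal Q$. For $Q=v+[0,1]^n$ set
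\[
p_Q=v+(0,0,\tfrac12,\dots,\tfrac12).
\]
The cubes containing $p_Q$ are $Q$, $Q-e_1$, $Q-e_2$ and $Q-e_1-e_2$. Let $O_Q$ be the interior of their union. Fix a smooth function $\chi(z)=\chi_0(|z|^2)$ with $\chi_0(0)=1$, $\chi_0'<0$ on $[0,\frac1{64})$, and $\chi_0=0$ on $[\frac1{64},\infty)$. Define
\[
g^*(y)=g(y)+2\sum_{Q\in\mathcal Q}\sigma_Q\,\chi(y-p_Q).
\]
The balls $B(p_Q,\frac18)\subset O_Q$ are disjoint, and on each of them $g^*=-\sigma_Q(1-2\chi(\cdot-p_Q))$. This function has no critical zeros. At points of $K$ in the ball, its derivatives in $y_1$ and $y_2$ vanish, and the other coordinates are at distance at least $\frac38$ from $\Z$. This proves (b), and (a) is clear.

Order $\mathcal Q$ so that $v_1+v_2$ is nondecreasing, and add the terms of the sum one at a time. With this order, $O_Q$ is disjoint from every cube that comes after $Q$. In particular, when the turn of $Q$ comes, the function on $Q$ is still $u+\ep g$. We show that adding the term of $Q$ has the same effect on the zero set, up to an isotopy supported in $O_Q$, as deleting $S_Q$.

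After a change of overall sign we may assume $\sigma_Q=-1$. Let $F_\tau$, $0\le\tau\le2$, be the family obtained by subtracting $\ep\tau\chi(\cdot-p_Q)$ from the current function. It is constant in $\tau$ outside $B(p_Q,\frac18)$. In that ball, with $z=y-p_Q$,
\[
F_\tau=-\sin(\pi z_1)\sin(\pi z_2)\prod_{k\ge3}\cos(\pi z_k)+\ep\big(1-\tau\chi(z)\big).
\]
Hence $|(\partial_1F_\tau,\partial_2F_\tau)|\ge(c-C\ep)|(z_1,z_2)|$. For small $\ep$, a critical zero therefore has $z_1=z_2=0$, and then $\tau\chi(z)=1$ and $\nabla\chi(z)=0$. So the only one is $z=0$, $\tau=1$. There $\partial_\tau F_\tau<0$, and the quadratic part
\[
-\pi^2z_1z_2+\ep|\chi_0'(0)|\,|z|^2
\]
is nondegenerate of index one, with negative direction $e_1+e_2$.

For $\tau<1$ we have $F_\tau>0$ on $\partial Q$. So $D_\tau=Q\cap\{F_\tau\le0\}$ is a component of $\{F_\tau\le0\}$ isotopic to the convex body bounded by $S_Q$, and in particular it is a smooth closed ball. By the Morse lemma, as $\tau$ passes $1$ the set $\{F_\tau\le0\}$ acquires, up to ambient isotopy, an embedded $1$-handle near $p_Q$. One foot of the handle lies on $\partial D_\tau$. The other lies in $Q-e_1-e_2$, and thus on a different component.

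By the disc theorem \cite[Ch.~8, \S3]{Hi}, the union of the handle and $D_\tau$ is, after rounding corners, a cylinder $D^{n-1}\times[0,1]$ that meets the rest of the sublevel set along one base. Retracting the cylinder along its second factor is an ambient isotopy supported in $O_Q$. The remaining parts of the $\tau$-interval contain no critical zeros. So $F_2^{-1}(0)$ is isotopic to $F_0^{-1}(0)\setminus S_Q$, by an isotopy supported in $O_Q$, as claimed.

Each of these isotopies fixes the spheres not yet treated. By induction, the zero set of $u+\ep g^*$ is regular and is isotopic, by an isotopy supported in $(2,M-2)^n$, to the union of $\Sigma_2$ and the spheres $S_Q$ with $Q\notin\mathcal Q$. Those spheres lie outside the outer component of $\Sigma_2$. This proves (c).
\end{proof}

We now show that only the values of the perturbation and its gradient along $K$ matter. Let $\Omega=[0,M]^n$.

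\begin{proposition}\label{P:stable}
There is $c_2>0$ with the following property. Let $\Lambda\ge1$, and let $h\in C^\infty(\Omega)$ satisfy $\|h\|_{C^2(\Omega)}\le\Lambda$. Suppose that $h-g^*$ and its first partial derivatives are at most $c_2$ in modulus on $K\cap\Omega$. If $0<\ep\le c_2\Lambda^{-n-1}$, then $u+\ep h$ has no critical zeros in $\Omega$, and its zero set has a component in the interior of $\Omega$ whose end is ambient isotopic to $\Sigma$.
\end{proposition}

\begin{proof}
For $0\le t\le1$ put $h_t=(1-t)g^*+th$ and $F_t=u+\ep h_t$. Note that $\|h_t\|_{C^2(\Omega)}\le C\Lambda$.

Suppose $y\in\Omega$ is a critical zero of $F_t$, so that $|u(y)|+|\nabla u(y)|\le C\ep\Lambda$. Let $\delta_i=\dist(y_i,\Z)$, and relabel the coordinates so that $\delta_1\le\dots\le\delta_n$. We have $|\sin\pi y_i|\ge2\delta_i$. If $c_2$ is small, the bound on $u(y)$ forces $\delta_1<\frac14$, and then $|\partial_1u(y)|\ge c\,\delta_2^{\,n-1}$. Hence
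\[
\delta_2\Lambda\le C(\ep\Lambda)^{1/(n-1)}\Lambda\le Cc_2^{1/(n-1)}.
\]
Since $\partial_iu=\pi\cot(\pi y_i)\,u$ off the hyperplanes $y_i\in\Z$,
\[
\ep|h_t(y)|=|u(y)|\le C\delta_1|\partial_1u(y)|\le C\ep\,\delta_2\Lambda ,
\]
and for each $i$ with $\delta_i\ge\frac14$,
\[
\ep|\partial_ih_t(y)|=|\partial_iu(y)|\le\pi|u(y)|\le C\ep\,\delta_2\Lambda .
\]
Rounding $y_1$ and $y_2$ to the nearest integers gives $y'\in K\cap\Omega$ with $|y-y'|\le2\delta_2$. Therefore $|g^*(y')|$, and $|\partial_ig^*(y')|$ for all $i$ with $\dist(y_i',\Z)\ge\frac14$, are at most $c_2+C\delta_2\Lambda$. For small $c_2$ this contradicts Proposition \ref{P:model}(b).

We next keep the relevant components away from $\partial\Omega$. The boundary of $[1,M-1]^n$ is tiled by facets of cubes, and each such facet belongs to exactly one cube $Q$ with $\sigma_Q=1$. Replace the facet by the cone over its boundary with apex at the centre $o$ of $Q$. The resulting set $\mathcal S$ is the image of $\partial[1,M-1]^n$ under a continuous map moving points by at most $\frac12$. By degree theory, $\mathcal S$ separates $[2,M-2]^n$ from $\partial\Omega$.

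A point of $\mathcal S$ has the form $y=(1-s)y'+so$, with $0\le s\le1$, $y'\in K\cap\Omega$ and $g^*(y')=1$. All its coordinates are at distance at least $s/2$ from $\Z$, so
\[
u(y)\ge s^n,\qquad h_t(y)\ge1-c_2-C\Lambda s .
\]
If $s\le c/\Lambda$, then $h_t(y)>0$. Otherwise $u(y)\ge(c/\Lambda)^n>\ep|h_t(y)|$, provided $c_2$ is small. Thus $F_t>0$ on $\mathcal S$.

Apply the isotopy theorem on the component $\mathcal U$ of $\R^n\setminus\mathcal S$ containing $[2,M-2]^n$. The component of $F_0^{-1}(0)$ given by Proposition \ref{P:model}(c) lies in $\mathcal U$, as does the region it encloses. The isotopy carries these to a component of $F_1^{-1}(0)$ and the region it encloses, and it matches the zero sets inside.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}

Let $\Theta\in\mathcal I_R$ with $R\ge2$. After a dilation and a translation, $\Theta$ has a representative $\Sigma\subset[\rho,M-\rho]^n$ of reach at least $\rho$, where $M\le CR$ is an integer. We may assume that $M$ exceeds any given constant depending on $n$. Let $g^*$ be as in Proposition \ref{P:model}. Set $T=4M$ and $L=nT^2$, and define $a\in(\pi,4)$ and a linear map $\Phi$ by
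\[
\frac{\pi^2}{a^2}+\frac{(n-1)\pi^2}{T^2}=1,\qquad\Phi(y)=(ay_1,Ty_2,\dots,Ty_n).
\]
Then $u\circ\Phi^{-1}\in E_1$. Every point of $K$ has an integer coordinate other than the first, so $\Phi(K\cap\Omega)\subset W$.

Multiplying $g^*\circ\Phi^{-1}$ by a cut-off gives $\gamma\in C_c^\infty(B_L)$ with $\|\gamma\|_{C^2}\le C$ and $\gamma=g^*\circ\Phi^{-1}$ near $\Phi(\Omega)$. Apply Proposition \ref{P:approx} to a constant multiple of $\gamma$. We obtain $h\in E_1$ and $\Lambda=\exp(T^C)$ such that $\|h\circ\Phi\|_{C^2(\R^n)}\le\Lambda-1$, and such that $h\circ\Phi-g^*$ and its first partial derivatives are at most $C/T\le c_2/2$ in modulus on $K\cap\Omega$. Put
\[
\ep=c_2\Lambda^{-n-1},\qquad w=u\circ\Phi^{-1}+\ep h,\qquad\eta=\frac{c_2\,\ep}{2T^2}.
\]
Then $w\in E_1$, $|w|\le2$, and $\log(1/\eta)\le T^C$.

Suppose $v\in E_1$ satisfies $\|v-w\|_{C^2(B_L)}\le\eta$. Then $v\circ\Phi=u+\ep\tilde h$ with $\|\tilde h-h\circ\Phi\|_{C^2(\Omega)}\le c_2/2$, so Proposition \ref{P:stable} applies to $\tilde h$. The map $\Phi$ is isotopic to the identity. Hence $V(v)$ has a component in $B_L$ whose end is regular and has class $\Theta$.

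By Proposition \ref{P:prob}, applied to $w/2$ and $\eta/2$, a fixed positive multiple of the random wave is such a $v$ with probability at least $\exp(-T^C)$. So $\mathbb E\,\mathcal N(\{\Theta\},L)\ge\exp(-T^C)$, and \eqref{E:beta} gives
\[
\mend(\Theta)\ge\frac{\exp(-T^C)}{\beta(\mathcal I)\vol B_L}\ge\exp(-R^A)
\]
for a suitable $A=A(n)$, since $T\le CR$ and $R\ge2$. As every class lies in some $\mathcal I_R$, the measure $\mend$ has full support. \qed

\begin{proof}[Proof of Corollary \ref{C:main}]
A connected hypersurface is an end, and a surface of genus $k$ embeds in $\R^3$ with reach $1$ in a ball of radius $C(k+1)$. This gives (i).

For (ii), we check by induction that a tree with $k$ vertices comes from an end made of round spheres, with reach at least $1$ and outer radius $2k-1$. For $k=1$ take the unit sphere. Otherwise let the subtrees at the root have $k_1,k_2,\dots$ vertices. Centre their ends in balls of radii $2k_i$, line these balls up along a diameter of $B_{2k-2}$, and add the sphere $\partial B_{2k-1}$. Distinct spheres are then at distance at least $2$. So the class of this end lies in $\mathcal I_{2k}$.

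For (iii), enclose the hypersurface in a large sphere and take the function $w$ constructed above for the resulting end.
\end{proof}

The chess board and the idea of gluing or separating its cubes along $K$ come from \cite{SW,CS2}. The use of a fundamental solution and duality to approximate by entire solutions follows \cite{EP1,EP2,CS2}. Making such an argument quantitative through three-ball inequalities is the method of R\"uland and Salo \cite{RS}, developed for the Helmholtz equation in \cite{GRZ}. The benefit of a complement that is a John domain is known in harmonic approximation; see \cite{An}. The role of $\Phi$ is to create that geometry uniformly in $M$. With unstretched cubes, our chain of balls would have length of order $M$ and would give only a doubly exponential bound.

\section{Proof of Theorem \ref{T:upper}}

Since $\mend$ and $\mono$ are probability measures, it suffices to exhibit sufficiently many classes.

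Let $a(r)$ be the number of rooted trees coming from ends of reach at least $1$ in a cube of side $r$. Given $2^n$ such ends, place their cubes in a $2\times\dots\times2$ array with gaps of width $2$. Surround the array by the boundary of a slightly larger cube with smoothly rounded edges. This gives an end of reach at least $1$ in a cube of side $2r+C_2$. Its tree determines the unordered list of the $2^n$ given trees, so
\[
a(2r+C_2)\ge\frac{a(r)^{2^n}}{(2^n)!}.
\]
Choose $r_0$ with $a(r_0)\ge e\,(2^n)!$, and set $r_{k+1}=2r_k+C_2$. By induction $a(r_k)\ge(2^n)!\,\exp(2^{nk})$, while $r_k\le2^k(r_0+C_2)$. Hence $\mathcal I_R$ has at least $\exp(cR^n)$ elements for large $R$, and one of them has mass at most $\exp(-cR^n)$.

Now let $n\ge4$, and let $\Sigma_j\subset\R^3\subset\R^n$ be a closed surface of genus $j\ge1$, made of $j$ copies of a fixed handle placed in a row between two fixed caps. The boundary of a tubular neighbourhood of $\Sigma_j$ in $\R^n$ is $\Sigma_j\times S^{n-3}$. For a nonempty set $J\subset\{1,\dots,k\}$, place these hypersurfaces for $j\in J$ in a row and join consecutive ones by a fixed neck. Only finitely many local models are used. So after a dilation independent of $J$ and $k$, the connected sum has reach at least $1$ and lies in a ball of radius $Ck^2$.

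Its fundamental group is the free product of the groups $\pi_1(\Sigma_j\times S^{n-3})$, $j\in J$. These groups are freely indecomposable and not cyclic, and they have distinct first Betti numbers. By the uniqueness of the Grushko decomposition, different sets $J$ give different elements of $H(n-1)$. Taking $k$ to be the integer part of $c\sqrt R$, we obtain $2^k-1$ types, and one of them has mass at most $1/(2^k-1)$. \qed

\begin{thebibliography}{GRZ}

\bibitem[An]{An} V.~Andrievskii, \emph{Uniform harmonic approximation on compact sets in $\R^k$, $k\ge3$}, SIAM J. Math. Anal. 24 (1993), 216--222.

\bibitem[CS1]{CS1} Y.~Canzani and P.~Sarnak, \emph{On the topology of the zero sets of monochromatic random waves}, arXiv:1412.4437.

\bibitem[CS2]{CS2} Y.~Canzani and P.~Sarnak, \emph{Topology and nesting of the zero set components of monochromatic random waves}, Comm. Pure Appl. Math. 72 (2019), 343--374; arXiv:1701.00034.

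\bibitem[dCE]{dCE} M.~de Courcy-Ireland and S.~Eswarathasan, \emph{Effective bounds for monochromatic connectivity measures in two dimensions}, arXiv:2005.07179.

\bibitem[EP1]{EP1} A.~Enciso and D.~Peralta-Salas, \emph{Submanifolds that are level sets of solutions to a second-order elliptic PDE}, Adv. Math. 249 (2013), 204--249.

\bibitem[EP2]{EP2} A.~Enciso and D.~Peralta-Salas, \emph{Bounded solutions to the Allen--Cahn equation with level sets of any compact topology}, Anal. PDE 9 (2016), 1433--1446; arXiv:1506.00940.

\bibitem[GRZ]{GRZ} M.~\'A.~Garc\'ia-Ferrero, A.~R\"uland and W.~Zato\'n, \emph{Runge approximation and stability improvement for a partial data Calder\'on problem for the acoustic Helmholtz equation}, arXiv:2101.04089.

\bibitem[GW]{GW} D.~Gayet and J.-Y.~Welschinger, \emph{Universal components of random nodal sets}, Comm. Math. Phys. 347 (2016), 777--797.

\bibitem[Hi]{Hi} M.~W.~Hirsch, \emph{Differential Topology}, Graduate Texts in Mathematics 33, Springer, 1976.

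\bibitem[NS1]{NS1} F.~Nazarov and M.~Sodin, \emph{On the number of nodal domains of random spherical harmonics}, Amer. J. Math. 131 (2009), 1337--1357.

\bibitem[NS2]{NS2} F.~Nazarov and M.~Sodin, \emph{Asymptotic laws for the spatial distribution and the number of connected components of zero sets of Gaussian random functions}, J. Math. Phys. Anal. Geom. 12 (2016), 205--278.

\bibitem[RS]{RS} A.~R\"uland and M.~Salo, \emph{Quantitative Runge approximation and inverse problems}, Int. Math. Res. Not. (2019), 6216--6234.

\bibitem[SW]{SW} P.~Sarnak and I.~Wigman, \emph{Topologies of nodal sets of random band-limited functions}, Comm. Pure Appl. Math. 72 (2019), 275--342.

\end{thebibliography}

\end{document}
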